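# Sparse KP Solutions and a Bispectral Problem of Finite Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine [*SIGMA* **3** (2007), 015] proved that the Baker–Akhiezer functions of the KP trigonometric solitons satisfy difference equations in the spectral variable. We study such equations on the whole Segal–Wilson Grassmannian, allowing any superposition of shifts of bounded length. An equation of this kind exists as soon as the stationary tau function has $O(r)$ zeros in the disc $|x|\le r$, and we then find all the possible eigenvalues. The condition is necessary for the number of distinct zeros, and a KP solution is bispectral at all times if and only if it satisfies the condition at all times. For instance, a KdV solution with infinitely many solitons of parameters $\kappa_j$ is bispectral at all times exactly when $\sum\kappa_j<\infty$. We also prove the converse of Haine's theorem, without assuming any differential equation in $x$.

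*Key words:* bispectral problems; Segal–Wilson Grassmannian; Calogero–Moser type systems; Gaudin model

*Mathematics Subject Classification:* 37K10; 35Q53; 30D15

## 1 Introduction

The bispectral problem of Duistermaat and Grünbaum [DG] has been tied from its beginning to the poles of solutions of soliton equations. In Wilson's work [W1, W2], the rank 1 solutions of the problem are the Baker–Akhiezer functions $\psi_W(x,z)$ of rational solutions of the Kadomtsev–Petviashvili (KP) hierarchy, whose finitely many poles are Calogero–Moser particles. The present paper asks how many poles a KP solution can have without losing the bispectral property.

Building on the adelic flag manifold of [HI], Haine [H] considered the trigonometric solitons
$$\psi_W(x,z)=e^{xz}\det\{I-X(e^xI-X)^{-1}(zI-Z)^{-1}\},\qquad \operatorname{rank}(XZX^{-1}-Z+I)=1. \tag{1.1}$$
Their poles fill finitely many arithmetic progressions. His main theorem says that they satisfy difference equations
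$$\sum_{j=-m}^{m}b_j(z)\,\psi_W(x,z+j)=\theta(x)\,\psi_W(x,z). \tag{1.2}$$
The corresponding Grassmannian $\mathrm{Gr}^{\rm trig}$ was later described by Darboux transformations [HHI1] and by a difference $W$-algebra [HHI2]; see also [CN]. Kasman [K] had shown that every space in the rational Grassmannian $\mathrm{Gr}^{\rm rat}$ satisfies an equation
$$\sum_{j=1}^{m}b_j(z,\partial/\partial z)\,\psi_W(x,z+\lambda_j)=\theta(x)\,\psi_W(x,z). \tag{1.3}$$
All these results concern finite Darboux transforms of $e^{xz}$, and their proofs are algebraic. To our knowledge, Kasman's is the widest class of KP solutions for which equations with shifts have been obtained.

We let $W$ be an arbitrary point of the Segal–Wilson Grassmannian $\mathrm{Gr}$, and we consider the *equations of finite range*
$$\int_{|w|\le\sigma}\psi_W(x,z+w)\,d\mu_z(w)=\theta(x)\,\psi_W(x,z), \tag{1.4}$$
where the $\mu_z$ are complex measures. They include (1.2) and, by Cauchy's formula, (1.3). We call $W$ *sparse* if its stationary tau function $\tau_W(x)$ has $O(r)$ zeros in the disc $|x|\le r$, counted with multiplicity. Every point of $\mathrm{Gr}^{\rm rat}$ is sparse, but the sparse spaces depend on arbitrary functions.

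Our main result is Theorem 2 in Section 4. Every sparse $W$ satisfies (1.4) for a commutative algebra of eigenvalues $\theta$, which we describe completely. Conversely, one equation with non-constant $\theta$ forces $\tau_W$ to have $O(r)$ distinct zeros. When the property is required along the whole KP flow, sparseness at all times is necessary and sufficient. The main difficulty is to bound the growth of $\psi_W$ knowing only the number of zeros of one function of one variable. This is done in Section 3, using the Gaudin model.

In the last section we return to (1.2). We show that, up to a factor depending only on $z$, the functions (1.1) are its only solutions in the whole of $\mathrm{Gr}$. Thus the difference equation in $z$ by itself implies the differential equations in $x$.

## 2 Sparse solutions of the KP hierarchy

This section fixes the notation, establishes three general facts about $\mathrm{Gr}$, and introduces the sparse solutions. We refer to [SW, D] for the standard material.

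Let $H=L^2(S^1,\mathbb C)=H_+\oplus H_-$, where $H_+$ is spanned by the $z^k$ with $k\ge0$, and let $\mathrm{pr}_\pm$ be the orthogonal projections. A closed subspace $W$ belongs to $\mathrm{Gr}$ if $\mathrm{pr}_+|_W$ is Fredholm of index zero and $\mathrm{pr}_-|_W$ is compact. The times $t=(t_1,t_2,\dots)$ will have finitely many non-zero entries. We put $\exp(t,z)=\exp\sum t_kz^k$ and $W(t)=\exp(-t,z)W$.

The function $\tau(x)=\tau_W(x,0,0,\dots)$ is entire and not identically zero. Where $\tau(x)\ne0$, there are unique functions
$$\psi=e^{xz}\tilde\psi\in W,\quad \tilde\psi=\sum_{k\ge0}\xi_k(x)z^{-k},\qquad \psi^*=e^{-xz}\tilde\psi^*\in W^\perp,\quad \tilde\psi^*=\sum_{k\ge0}\xi^*_k(x)z^{-k},$$
with $\xi_0=\xi_0^*=1$. Here $W^\perp$ refers to the form $\langle u,v\rangle=\frac1{2\pi i}\oint uv\,dz$. The products $\tau\tilde\psi$ and $\tau\tilde\psi^*$ are holomorphic for $x\in\mathbb C$ and $1<|z|\le\infty$, and
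$$\xi_1=-\xi_1^*=-\tau'/\tau .$$
The space $W^*=\{v(-z):v\in W^\perp\}$ belongs to $\mathrm{Gr}$. It has the same $\tau(x)$, and its Baker–Akhiezer function is $\psi^*(x,-z)$. With $\partial=\partial/\partial x$, the formal pseudo-differential operator $K=\sum\xi_k\partial^{-k}$ has the inverse $K^{-1}=\sum\partial^{-k}\xi_k^*$.

After a translation of $x$ we have $\tau(0)\ne0$. Then $W$ is the graph of an operator $A\colon H_+\to H_-$, $Az^j=\sum_{i\ge1}a_{ij}z^{-i}$. The scaling $\psi(x,z)\mapsto\psi(x/e,ez)$ replaces $a_{ij}$ by $a_{ij}e^{-i-j}$. These two operations make any $W$ *normalized*, by which we mean that
$$|a_{ij}|\le\alpha e^{-i-j}$$
for some $\alpha$. In this case, let $A_d$ be obtained from $A$ by keeping only the entries with $i\le d$ and $j<d$. Then
$$\|A\|,\ \|A_d\|\le\alpha,\qquad \|A-A_d\|\le2\alpha e^{-d},\qquad\operatorname{rank}A_d\le d. \tag{2.1}$$

Put $\Pi(t)=\exp(t,z)\,\mathrm{pr}_+\exp(-t,z)$, and let $M(t)=1+\Pi(t)A$ act on $H_+$. We write $x$ for $t=(x,0,\dots)$. Then
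$$\tau_W(t)=\det M(t),\qquad \psi=(1+A)M(x)^{-1}e^{xz}.$$
The projection onto $W$ along $e^{xz}H_-$ is $\Pi_W(x)=(1+A)M(x)^{-1}\Pi(x)$, so that $M(x)^{-1}=\mathrm{pr}_+\Pi_W(x)|_{H_+}$.

Norms of functions of $z$ are taken in $H$. The letter $C$ denotes constants which may depend on the fixed data, but not on $x$, $r$ or $d$.

**Proposition 1.** *Let $W$ be the graph of $A$.*

(i) *For $u\in H$ we have $\Pi_W'(x)u=-\langle u,\psi^*\rangle\psi$. Consequently,*
$$\operatorname{res}_{x=a}\psi(x,z)\psi^*(x,w)=0\qquad(a\in\mathbb C,\ |z|,|w|>1). \tag{2.2}$$

(ii) *We have*
$$\|\tilde\psi\|\le(1+\|A\|)\,e^{4|x|}\sum_{k\ge0}|\xi_k(x)|\,e^{-k}. \tag{2.3}$$

(iii) *If $W$ is normalized, then*
$$|\tau_W(t)|+\|\tau_W(t)M(t)^{-1}\|\le\exp\Big\{C\big(1+\textstyle\sum|t_k|\big)^2\Big\}. \tag{2.4}$$

*Proof.* (i) Write $\Pi_Wu=u-e^{xz}\eta$, with $\eta=\eta_1z^{-1}+\cdots\in H_-$. Pairing with $\psi^*$ gives $\eta_1=\langle u,\psi^*\rangle$. The derivative $\Pi_W'u$ lies in $W$ and in $e^{xz}(-\eta_1+H_-)$, so it equals $-\eta_1\psi$. Thus $\psi\otimes\psi^*$ is the derivative of a meromorphic function, which gives (2.2).

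(ii) We have $\|\tilde\psi\|\le e^{|x|}\|\psi\|\le e^{|x|}(1+\|A\|)\|\mathrm{pr}_+\psi\|$, and
$$\|\mathrm{pr}_+(e^{xz}z^{-k})\|\le\sum_{j\ge k}|x|^j/j!\le e^{e|x|-k}.$$

(iii) For a trace class operator $T$ with singular values $s_j$, both $|\det(1+T)|$ and $\|\det(1+T)(1+T)^{-1}\|$ are at most $\prod(1+s_j)$ [GK, Chapters IV and V]. For $T=\Pi(t)A$, (2.1) gives $s_j\le C\exp(2\sum|t_k|-j)$, and (2.4) follows. ∎

By translation and scaling, (2.2) and the bound on $\tau_W$ in (2.4) hold for every $W\in\mathrm{Gr}$.

**Definition 1.** A space $W\in\mathrm{Gr}$ is *sparse* if the number of zeros of $\tau(x)$ in $|x|\le r$, counted with multiplicity, is $O(r)$ as $r\to\infty$. The set of sparse spaces is denoted by $\mathrm{Gr}^{\rm sp}$.

Equivalently, there is a non-zero entire function $f$ of exponential type such that $f/\tau$ is entire. We call such an $f$ a *denominator* of $W$. If $\tau(0)\neq0$, one can take $f=\prod(1-x^2/x_i^2)$, the product being over the zeros of $\tau$ [L].

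On $\mathrm{Gr}^{\rm rat}$ the function $\tau$ is an exponential polynomial, so
$$\mathrm{Gr}^{\rm trig}\subset\mathrm{Gr}^{\rm rat}\subset\mathrm{Gr}^{\rm sp}.$$
The graph of any operator $A$ of finite rank is also sparse, since $\tau$ is then a finite determinant with entries of exponential type.

**Example 1.** We consider the infinite solitons of [GKZ]; for their relation with $\mathrm{Gr}$, compare [J, Ko]. Let $\kappa_1,\kappa_2,\ldots\in(0,1/2]$ be distinct, and let $m_j>0$ satisfy $\sum m_j/\kappa_j<\infty$. The matrix $\Gamma_{jk}=\sqrt{m_jm_k}/(\kappa_j+\kappa_k)$ defines a positive trace class operator on $\ell^2$. The operators
$$Vu=\big(\sqrt{m_j}\,u(-\kappa_j)\big)_j,\qquad Uy=\sum_j\frac{\sqrt{m_j}\,y_j}{z-\kappa_j}$$
are Hilbert–Schmidt. Let $W$ be the graph of $A=U(1+\Gamma)^{-1}V$.

For a finite set $S$ of indices, let $a_S$ be the corresponding principal minor of $\Gamma$, so that $0<a_S\le\prod_{j\in S}m_j/(2\kappa_j)$. Put
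$$\kappa_S=\sum_{j\in S}\kappa_j,\qquad R_S(z)=\prod_{j\in S}\frac{z+\kappa_j}{z-\kappa_j}.$$
Keeping only the indices $j\le n$ gives the usual $n$-soliton space, defined by $\operatorname{res}_{\kappa_j}u=m_ju(-\kappa_j)$. Its operator tends to $A$ in trace norm. Hence the classical formulas pass to the limit and, with a suitable constant factor in $\tau$,
$$\tau=\sum_Sa_Se^{-2\kappa_Sx},\qquad \tau\tilde\psi=\sum_Sa_Se^{-2\kappa_Sx}R_S(z),\qquad \psi^*(x,z)=\psi(x,-z). \tag{2.5}$$
Moreover, $\big(\partial^2+2(\log\tau)''\big)\psi=z^2\psi$. Since $\tau$ has infinitely many frequencies, $W\notin\mathrm{Gr}^{\rm rat}$.

Passing to $W(t)$ multiplies the $m_j$ in the formula for $\tau$ by a bounded sequence. If $\sum\kappa_j<\infty$, the result has exponential type, so every $W(t)$ is sparse.

Conversely, suppose that $W$ is sparse. By (2.4) and Hadamard's theorem, $\tau(x)\tau(-x)=e^{cx^2}f(x)$ with $f$ of exponential type. If $\operatorname{Re}c>0$, then $|\tau(iy)|^2\to0$ as $y\to\pm\infty$. This is impossible, because $\tau(iy)$ has mean value 1. Therefore
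$$a_Se^{2\kappa_Sr}\le\tau(r)\tau(-r)\le Ce^{Cr}$$
for all $S$ and all $r>0$, and so $\sum\kappa_j<\infty$.

## 3 $\mathrm{Gr}^{\rm sp}$ and the Gaudin model

Here we prove that the Baker–Akhiezer function of a sparse space has exponential type in $x$, once its poles are cleared. We approximate $W$ by spaces with polynomial tau functions, to which the following result of Mukhin, Tarasov and Varchenko applies. Its relation with the KP hierarchy is discussed in [ALTZ, KP].

For $S\subset\{1,\dots,N\}$, let
$$\varepsilon_S=\frac1{|S|!}\sum_{\pi}\operatorname{sgn}(\pi)\,\pi\in\mathbb C[\mathfrak S_N],$$
the sum being over the permutations of $S$.

**Proposition 2** (see [MTV, P, KP] for proofs). *Let $V\subset\mathbb C[x]$ have a basis of degrees $d_j=\nu_j+d-j$, $1\le j\le d$, where $\nu$ is a partition of $N$. Let $x_1,\dots,x_N$ be the zeros of its Wronskian, and let $\partial^d+\xi_1\partial^{d-1}+\dots+\xi_d$ be the operator with kernel $V$. Then the irreducible $\mathfrak S_N$-module of shape $\nu$ contains a vector $v\ne0$ such that, for all $k$ and $x$,*
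$$\xi_k(x)\,v=(-1)^kk!\sum_{|S|=k}\ \prod_{i\in S}\frac1{x-x_i}\ \varepsilon_Sv. \tag{3.1}$$

The next lemma says that distant zeros have a limited effect, although there may be as many as $d^2$ of them.

**Lemma 1.** *Assume in Proposition 2 that $d_j<2d$ for all $j$. For $|x|\le r$ and $k\le5r$,*
$$|\xi_k(x)|\le e^r\Big(5+\frac{2d^2}{r^2}\Big)^k\Lambda(x),\qquad \Lambda(x)=\prod_{|x_i|\le2r}\Big(1+\frac r{|x-x_i|}\Big). \tag{3.2}$$

*Proof.* The element $b!\sum_{|Y|=b}\varepsilon_Y$ is central, so it acts on the module by a scalar $\gamma_b$. To estimate it, apply Proposition 2 to the span of the monomials $x^{d_j}$. This gives
$$\prod_{j=1}^d(x\partial-d_j)=\sum_b(-1)^b\gamma_b\,x^{d-b}\partial^{d-b}.$$
Expand the left side with the rule $x^l\partial^l(x\partial-d_j)=x^{l+1}\partial^{l+1}+(l-d_j)x^l\partial^l$. Since $|l-d_j|<2d$, we get
$$|\gamma_b|\le\binom db(2d)^b\le\frac{(2d^2)^b}{b!}.$$

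Choose an invariant Hermitian product for which $\|v\|=1$. Each $\varepsilon_S$ is an orthogonal projection, and $0\le(\varepsilon_Sv,v)\le(\varepsilon_Yv,v)$ whenever $Y\subset S$. Take the product of (3.1) with $v$, and split $S$ into the set $Y$ of indices with $|x_i|>2r$ and the rest $S'$.

For $i\in Y$ we have $|x-x_i|\ge r$. The sum of $\prod_{i\in S'}|x-x_i|^{-1}$ over all possible $S'$ of size $a$ is at most $r^{-a}\Lambda(x)$. Hence
$$|\xi_k(x)|\le\Lambda(x)\sum_{a+b=k}\frac{k!}{b!}\,\frac{|\gamma_b|}{r^k}\le\Lambda(x)\sum_{a+b=k}\Big(\frac kr\Big)^a\Big(\frac{2d^2}{r^2}\Big)^b\frac{r^b}{b!}.$$
Since $k/r\le5$ and $r^b/b!\le e^r$, this proves (3.2). ∎

We also need a standard consequence of Cartan's estimate.

**Lemma 2.** *Let $f$ be entire of exponential type, with $f(0)\ne0$. For each $r\ge1$ there is $\rho\in[r,4r]$ such that every point of the circle $|x|=\rho$ can be joined to $0$, within $|x|\le\rho$, by a path of length at most $Cr$ on which $|f|\ge e^{-Cr}$.*

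*Proof.* By [L, Chapter I, Theorem 11], for $j\ge0$ we have $|f|\ge\exp(-C2^j)$ in $|x|\le2^{j+1}$, outside discs whose radii add up to less than $2^j/100$. These discs miss some circle $|x|=\rho_j$ with $2^j\le\rho_j\le2^{j+1}$. They also miss some radial segment $2^{j-1}\le|x|\le2^{j+1}$, which links this circle to the circle $|x|=\rho_{j-1}$. Take $\rho=\rho_j$ with $r\le2^j<2r$. Follow the circles and segments down to $|x|=\rho_0$, and end with a fixed path avoiding the zeros of $f$. ∎

**Theorem 1.** *Let $W\in\mathrm{Gr}^{\rm sp}$, and let $f$ be a denominator of $W$. Then*
$$|f(x)\tilde\psi(x,z)|+|f(x)\tilde\psi^*(x,z)|\le Ce^{C|x|}\qquad(x\in\mathbb C,\ |z|\ge3). \tag{3.3}$$

*Proof.* After translation and scaling, we may assume that $W$ is normalized and that $f(0)\ne0$. Since $3>e$, it is enough to bound the norms of $f\psi$ and $f\psi^*$ in $H$.

Let $h(r)$ be the least number $\ge1$ such that both norms are at most $e^{rh(r)}$ on $|x|\le r$. By (2.4) and Nevanlinna's first theorem, the entire function $f/\tau$ is bounded by $e^{Cr^2}$ on this disc. So (2.4) gives the preliminary bound
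$$h(r)\le Cr\qquad(r\ge1). \tag{3.4}$$
We must show that $h$ is bounded. Fix a large $r$ and put $h_1=h(32r)$.

*Step 1: approximation.* By Proposition 1(i), $\|\Pi_W'\|\le\|\psi\|\,\|\psi^*\|$. Integrating along the paths of Lemma 2, we get $\|M^{-1}\|\le e^{Crh_1}$ on a circle of radius between $8r$ and $32r$. The function $fM^{-1}$ is entire, so
$$\|fM^{-1}\|\le e^{Crh_1}\qquad(|x|\le8r).$$

Let $M_d$, $\tau_d$, $\psi_d$ refer to the graph $W_d$ of $A_d$. By (2.1), $\|M-M_d\|\le2\alpha e^{2|x|-d}$. Lemma 2 provides $\rho\in[2r,8r]$ such that $|f|\ge e^{-Cr}$ on $|x|=\rho$. We can therefore choose an integer $d\le Crh_1$ such that
$$\|fM^{-1}\|\,\|M-M_d\|\le1\quad(|x|\le8r),\qquad \|M^{-1}\|\,\|M-M_d\|\le\tfrac12\quad(|x|=\rho).$$

By the second inequality, $M+s(M_d-M)$ is invertible on $|x|=\rho$ for $0\le s\le1$. Thus $\tau_d$ and $\tau$ have the same number of zeros inside this circle. As $W$ is sparse,
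$$\tau_d\ \text{has at most }Cr\text{ zeros in }|x|\le2r. \tag{3.5}$$
The first inequality and the identity $M^{-1}=\big(1+M^{-1}(M_d-M)\big)M_d^{-1}$ give
$$\|f\psi\|\le e^{Cr}\|\psi_d\|\qquad(|x|\le r). \tag{3.6}$$

*Step 2: the estimate for $\psi_d$.* In this step, $\xi_k$ denotes the coefficients of $\tilde\psi_d$. The space $z^dW_d$ has codimension $d$ in $H_+$ and contains $z^{2d}H_+$. Applying to $e^{xz}$ the linear forms that vanish on it, we obtain a $d$-dimensional space $V$ of polynomials of degree less than $2d$. Since
$$z^d\psi_d=(\partial^d+\xi_1\partial^{d-1}+\dots+\xi_d)\,e^{xz}$$
belongs to $z^dW_d$, the operator on the right has kernel $V$. Its Wronskian is proportional to $\tau_d$, because $\xi_1=-\tau_d'/\tau_d$. So Lemma 1 applies, the $x_i$ being the zeros of $\tau_d$.

Let $|x|\le r$ and apply (2.3) to $W_d$. As $|\xi_k|\le\|\tilde\psi_d\|$, the terms with $k>5r$ contribute at most $2(1+\alpha)e^{-r}\|\tilde\psi_d\|$. For large $r$ they can be absorbed by the left side. Using (3.2) and $d\le Crh_1$ for the other terms, and then (3.6), we find
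$$\log\|f\psi\|\le Cr(1+\log h_1)+\log\Lambda(x)\qquad(|x|\le r).$$

*Step 3: iteration.* The function $\log\|f\psi\|$ is subharmonic. The mean of $\log(1+r/|x-a|)$ over $|x|=r$ is bounded by an absolute constant, and by (3.5) the product $\Lambda$ has at most $Cr$ factors. Poisson's formula then gives $\log\|f\psi\|\le Cr(1+\log h_1)$ on $|x|\le r/2$.

The space $W^*$ is normalized too, with the same $f$ and $h$. So the same bound holds for $\psi^*$, and we have proved that
$$h(r)\le C\big(1+\log h(64r)\big)\qquad\text{for all large }r.$$
Hence there is $h_0$ such that, for large $r$, the inequality $h(r)\ge h_0$ implies $h(64r)\ge128\,h(r)$. It would then imply $h(64^nr)\ge128^nh_0$ for all $n$, contradicting (3.4). Thus $h$ is bounded. ∎

## 4 The bispectral property of the sparse solutions

We first make (1.4) precise. No regularity in $z$ is imposed on the measures.

**Definition 2.** A meromorphic function $\theta$ is an *eigenvalue* for $W\in\mathrm{Gr}$ if there are $\sigma>0$, a non-empty open set $\Omega\subset\{|z|>1+\sigma\}$ and complex measures $\mu_z$, $z\in\Omega$, such that (1.4) holds identically in $x$. We call $W$ *bispectral* if it has a non-constant eigenvalue.

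The equation in $x$ is $K\partial K^{-1}\psi=z\psi$. As usual, it yields differential equations when $W$ has a non-trivial stabilizer ring, as in Example 1.

The operators we construct are of a special kind. We call an operator *regular* if it has the form
$$(Bu)(z)=\frac1{2\pi i}\oint_{|w|=\sigma}b(z,w)\,u(z+w)\,dw, \tag{4.1}$$
where $b$ is holomorphic for $R\le|z|\le\infty$ and $\sigma\le|w|\le\infty$, and vanishes at $w=\infty$. Regular operators act on functions holomorphic for large $|z|$. By Cauchy's formula they form an algebra.

The *symbol* of $B$ is $e^{-xz}Be^{xz}=\sum_{k\ge0}g_k(x)z^{-k}$, and $b$ is its Borel transform in $x$. So $B$ is determined by its symbol. The symbols are exactly the functions which are holomorphic for $x\in\mathbb C$ and $z$ near $\infty$, and are bounded there by $Ce^{C|x|}$.

Put $G=\sum g_k\partial^{-k}$. The operator $Ke^{xw}b(\partial,w)$ has the symbol $e^{xw}\tilde\psi(x,z+w)b(z,w)$. Integrating in $w$, we see that the Taylor series of $e^{-xz}B\psi$ at $z=\infty$ is the symbol of $KG$. Therefore
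$$B\psi=\theta\psi\iff G=K^{-1}\theta K. \tag{4.2}$$
This is the mechanism of bispectral Darboux transformations [W1, BHY, K]. In our setting one has to prove that the symbol of $K^{-1}\theta K$ converges and has exponential type.

**Lemma 3.** *Let $W\in\mathrm{Gr}$ and $\varphi=e^{xz}\tilde\varphi$, where $\tilde\varphi=\sum_{k\ge0}\varphi_k(x)z^{-k}$ and $\tau\tilde\varphi$ is holomorphic for $x\in\mathbb C$ and $R\le|z|\le\infty$. Put $\Phi=\sum\varphi_k\partial^{-k}$, and assume that*
$$\operatorname{res}_{x=a}\varphi(x,z)\psi^*(x,w)=0 \tag{4.3}$$
*for all $a$ and all large $z$, $w$. Then $G=K^{-1}\Phi$ has entire coefficients. If moreover $W$ is sparse with denominator $f$, and $|f\tilde\varphi|\le Ce^{C|x|}$, then the symbol of $G$ is that of a regular operator.*

*Proof.* Let $z,w\to\infty$ in (4.3) with $z-w=\lambda$ fixed. We get $\operatorname{res}_ae^{\lambda x}\varphi_0=0$ for all $\lambda$, so $g_0=\varphi_0$ is entire.

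For the other coefficients we use Volterra kernels. The kernel of $\sum g_k\partial^{-k}$ is
$$G(x,y)=\sum_{k\ge1}g_k(x)\frac{(x-y)^{k-1}}{(k-1)!}.$$
Writing $\operatorname{res}_\zeta$ for $\frac1{2\pi i}\oint d\zeta$ over a large circle, the kernels of $\Phi$ and $K^{-1}$ are
$$\Phi(x,y)=\operatorname{res}_\zeta\,\varphi(x,\zeta)e^{-y\zeta},\qquad K^{-1}(x,y)=\operatorname{res}_\zeta\,e^{x\zeta}\psi^*(y,\zeta).$$
The first is entire in $y$ and the second is entire in $x$. Leibniz's rule takes the form
$$G(x,y)=\Phi(x,y)+K^{-1}(x,y)\varphi_0(y)+\int_y^xK^{-1}(x,s)\Phi(s,y)\,ds. \tag{4.4}$$
By (4.3) the integrand has no residues, so $G$ is single-valued.

Fix $y$ with $\tau(y)\ne0$ and put $u(x)=\Phi(x,y)$. Up to an entire function of $x$,
$$G(x,y)=u(x)+\operatorname{res}_\zeta\,e^{x\zeta}\int_y^x\psi^*(s,\zeta)u(s)\,ds .$$
Multiply by $e^{-xw}$, with $w$ outside the circle, and integrate by parts around $a$. Since $\operatorname{res}_\zeta\,\tilde\psi^*(x,\zeta)/(w-\zeta)=\tilde\psi^*(x,w)-1$, we obtain
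$$\operatorname{res}_{x=a}G(x,y)e^{-xw}=\operatorname{res}_{x=a}\Phi(x,y)\psi^*(x,w)=0.$$
The same computation in the variable $y$ gives
$$\operatorname{res}_{y=a}G(x,y)e^{yz}=\operatorname{res}_{y=a}K^{-1}(x,y)\varphi(y,z)=0.$$
These identities hold for all large $w$ and $z$, so $G$ has no poles in either variable. It is thus holomorphic off a discrete subset of $\mathbb C^2$, hence entire. So are the coefficients $g_k(x)=(-\partial_y)^{k-1}G(x,y)|_{y=x}$.

For the last assertion, translate $x$ so that $f(0)\ne0$. Take $x$ and $y$ on a circle given by Lemma 2, and integrate in (4.4) along this circle. Theorem 1 gives $|G(x,y)|\le e^{Cr}$. By the maximum principle, $|G(x,y)|\le Ce^{C(|x|+|y|)}$ on $\mathbb C^2$. Cauchy's inequality on $|y-x|=k$ now yields $|g_k(x)|\le C^ke^{C|x|}$ for $k\ge1$. The same circles show that $g_0$ has exponential type. Hence the symbol converges near $z=\infty$, with the required bound. ∎

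The next lemma goes in the opposite direction. The vanishing of $\theta'$ at the poles was first observed, for differential equations, in [DG].

**Lemma 4.** *Let $\theta$ be an eigenvalue for $W\in\mathrm{Gr}$. Then $\theta$ is entire of exponential type, and*
$$\operatorname{res}_{x=a}\theta(x)\psi(x,z)\psi^*(x,w)=0\qquad(a\in\mathbb C,\ |z|,|w|>1). \tag{4.5}$$
*Moreover, $\theta'$ vanishes at every zero of $\tau$.*

*Proof.* We may assume that $\tau(0)\ne0$. Given $a$, choose $z\in\Omega$ for which the order of $\psi(\cdot,z)$ at $a$ takes its generic, minimal value. The left side of (1.4) has at least this order, so $\theta$ is regular at $a$.

The sets
$$\Big\{z\in\Omega:\ |\theta(x)\psi(x,z)|\le n\max_{|w|\le\sigma}|\psi(x,z+w)|\ \text{whenever }\tau(x)\ne0\Big\},\qquad n=1,2,\dots,$$
are closed in $\Omega$ and cover it. By Baire's theorem one of them contains a closed disc $\Delta$. Choose $\rho\in(1,2)$ with $|z|-\sigma>\rho$ on $\Delta$. Let $m_\Delta$, $m_\rho$ and $m_2$ be the maxima of $|\tilde\psi(x,\cdot)|$ on $\Delta$, on $|z|=\rho$ and on $|z|=2$. Then
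$$|\theta(x)|\,m_\Delta\le ne^{\sigma|x|}m_\rho,\qquad m_\rho\le Ce^{4|x|}m_2,\qquad m_2\le m_\Delta^{\beta}\,m_\rho^{1-\beta}.$$
The first inequality comes from the choice of $\Delta$. The second follows from (2.3) and $|\xi_k|\le2^km_2$. The third is the two-constants theorem, with $\beta>0$ independent of $x$. The last two give $m_\rho\le(Ce^{4|x|})^{1/\beta}m_\Delta$, so $\theta$ has exponential type.

Put $r_n(z,w)=\operatorname{res}_a\theta^n\psi(x,z)\psi^*(x,w)$. We have $r_0=0$ by (2.2), and $r_{n+1}(z,w)=\int r_n(z+w',w)\,d\mu_z(w')$ for $z\in\Omega$. By induction and analytic continuation, all the $r_n$ vanish. In particular (4.5) holds.

If $\theta'(a)\ne0$, then $\theta-\theta(a)$ is a local coordinate, and the vanishing of all the $r_n$ says that $\psi(x,z)\psi^*(x,w)$ is regular at $a$. But at a zero of $\tau$ both factors have a pole for generic $z$ and $w$, because $\xi_1$ and $\xi_1^*$ do. ∎

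The following is our main result.

**Theorem 2.** *Let $W\in\mathrm{Gr}$.*

(i) *If $W$ is sparse, then it is bispectral. Its eigenvalues are exactly the entire functions $\theta$ of exponential type which satisfy (4.5). They form an algebra, which contains $f^2g$ for every denominator $f$ and every entire $g$ of exponential type. For each eigenvalue there is a unique regular operator $B_\theta$ such that*
$$B_\theta\psi_W(x,z)=\theta(x)\psi_W(x,z),$$
*and $\theta\mapsto B_\theta$ is an isomorphism onto a commutative algebra of operators.*

(ii) *If $W$ is bispectral, then $\tau_W(x)$ has $O(r)$ distinct zeros in $|x|\le r$. In particular, when the zeros have bounded multiplicities, $W$ is bispectral if and only if it is sparse.*

(iii) *The space $W(t)$ is bispectral for all $t$ if and only if $W(t)$ is sparse for all $t$.*

*Proof.* (i) The conditions on $\theta$ are necessary by Lemma 4. If they hold, Theorem 1 allows us to apply Lemma 3 to $\varphi=\theta\psi$. Then (4.2) gives the existence and the uniqueness of $B_\theta$, and (4.1) is of the form (1.4).

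For two eigenvalues we have $B_{\theta_1}B_{\theta_2}\psi=\theta_1\theta_2\psi$. So $\theta_1\theta_2$ is an eigenvalue, and $B_{\theta_1}B_{\theta_2}=B_{\theta_1\theta_2}$ by uniqueness. Finally, $f^2g\,\psi\psi^*$ is entire in $x$, so $f^2g$ satisfies (4.5).

(ii) By Lemma 4, the zeros of $\tau$ are among those of $\theta'$, which is a non-zero function of exponential type.

(iii) One implication is (i). Suppose that every $W(t)$ is bispectral. Fix $k\ge3$, and write $\tau(x,s)=\tau_W(x,t_2,\dots,t_k,0,\dots)$ with $s=(t_2,\dots,t_k)$.

We first show that $\tau(\cdot,s)$ has simple zeros for all $s$ outside a meagre set. It is enough to prove that the analytic set $\tau=\partial\tau=0$ has codimension at least 2 in $\mathbb C^k$. Suppose that it contains a hypersurface. Since $\tau(\cdot,s)$ never vanishes identically, this hypersurface is a graph $x=a(s)$ near a generic point. There $\tau$ is $(x-a(s))^n$ times a unit, with $n\ge2$. Now $u=\partial^2\log\tau$ satisfies the KP equation
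$$\partial^2u+6u^2+3\partial_{t_2}^2\log\tau-4\partial\,\partial_{t_3}\log\tau=0.$$
The coefficient of $(x-a)^{-4}$ on the left is $6n^2-6n\ne0$, a contradiction.

By (ii), the space corresponding to $s$ is therefore sparse for all $s$ outside a meagre set. Let $J(r,s)$ be the mean of $\log|\tau(x,s)|$ over $|x|=r$. It is continuous in $s$, by the continuity of the zeros. By Jensen's formula, sparseness means that $J(r,s)=O(r)$. Baire's theorem now gives a ball, with centre $s_0$, on which $J(r,s)\le Cr$ for all $r\ge1$.

We extend this bound by an argument in the spirit of Lelong's theory of growth with parameters [LG]. Fix any $s$. The function
$$\lambda\mapsto J\big(r/|\lambda|,\ s_0+\lambda(s-s_0)\big)$$
is subharmonic for $\lambda\ne0$, being the mean over $\phi$ of $\log|\tau(re^{i\phi}/\lambda,\ s_0+\lambda(s-s_0))|$. On a small fixed circle around $0$ it is at most $Cr$, by the choice of the ball. On $|\lambda|=\sqrt r$ it is at most $Cr$, by (2.4). The maximum principle at $\lambda=1$ gives $J(r,s)\le Cr$. As $s$ and $k$ are arbitrary, every $W(t)$ is sparse. ∎

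**Corollary 1.** *The infinite soliton of Example 1 is bispectral at all times if and only if $\sum\kappa_j<\infty$. In that case, for large $|z|$,*
$$\sum_{S,T}a_Sa_T\,\frac{R_S(z)}{R_T(z-\omega_{ST})}\,\psi(x,z-\omega_{ST})=\tau(x)^2\,\psi(x,z),\qquad\omega_{ST}=2\kappa_S+2\kappa_T, \tag{4.6}$$
*where $S$ and $T$ run over all finite sets of indices.*

*Proof.* The first assertion follows from Example 1 and Theorem 2(iii). By (2.5),
$$\tau K=\sum_Sa_Se^{-2\kappa_Sx}R_S(\partial),\qquad K^{-1}\tau=\sum_Ta_TR_T(\partial)^{-1}e^{-2\kappa_Tx}.$$
So $K^{-1}\tau^2K$ has the symbol $\sum a_Sa_Te^{-\omega_{ST}x}R_S(z)/R_T(z-\omega_{ST})$. The series converges absolutely for large $|z|$, and $0\le\omega_{ST}\le4\sum\kappa_j$. Now apply (4.2). ∎

**Remark 1.** For the functions (1.1), take $f=\det(e^xI-X)$ and $\theta=f^2$. Then $(K^{-1}f)(fK)$ is a polynomial in $e^x$, so $B_\theta$ is a finite difference operator, as in [H]. On $\mathrm{Gr}^{\rm rat}$, the choice $f=\tau$ gives an equation (1.3) in the same way. In contrast, suppose that $\partial^2\log\tau$ is a non-constant elliptic function. Its poles contain a translate of a lattice, so Theorem 2(ii) excludes every non-trivial equation of finite range.

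**Remark 2.** At a single time, Theorem 2 leaves undecided the spaces that are not sparse but whose tau function has only $O(r)$ distinct zeros. Their zeros must have unbounded multiplicities. By the proof of (iii), this can happen only for a meagre set of times along any solution. We do not know whether sparseness at one time implies sparseness at all times.

## 5 The trigonometric Grassmannian revisited

We now use Theorem 1 to prove the converse of the main theorem of [H]. The matrices will come from the following result.

**Proposition 3** (see [HHI1, Theorem 4.4 and (4.15)] for a proof). *Let $P$ and $Q$ be monic differential operators with coefficients rational in $e^x$. Let $q$ and $q^*$ be monic polynomials such that $\deg q=\operatorname{ord}P$ and $QP=q^*(\partial)q(\partial)$. If $\psi=q(z)^{-1}Pe^{xz}$ satisfies $e^{-xz}\psi\to1$ as $e^x\to\infty$, then $\psi$ has the form (1.1).*

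Matrices of size zero are allowed, and give $e^{xz}$.

**Theorem 3.** *Let $W\in\mathrm{Gr}$. The following are equivalent.*

(a) *The function $\psi_W$ satisfies an equation (1.2), with $\theta$ non-constant and arbitrary coefficients $b_j(z)$, for $z$ in a non-empty open subset of $|z|>1+m$.*

(b) *There is a function $\gamma(z)$, holomorphic at $\infty$ with $\gamma(\infty)=1$, such that $\psi_W/\gamma$ has the form (1.1).*

*Proof.* That (b) implies (a) follows from [H, Theorem 3], after conjugating the operator by $\gamma$. Assume (a).

*Step 1: periodicity.* The equation says that $\tilde\psi$ is annihilated by the operator
$$(Eu)(x,z)=\sum_jb_j(z)e^{jx}u(x,z+j)-\theta(x)u(x,z).$$
Take the derivatives of orders $0,\dots,2m$ of this identity at a point $x_0$ with $\tau(x_0)\ne0$. We obtain a linear system for the $b_j(z)$, holomorphic for $1+m<|z|\le\infty$. Its matrix at $z=\infty$ is $(j^le^{jx_0})$, which is invertible. So we may take the $b_j$ to be meromorphic in this domain and regular at $\infty$, and the equation holds throughout it. At $z=\infty$ it gives $\theta=\sum b_j(\infty)e^{jx}$.

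If $u=c(x)z^{-k}+O(z^{-k-1})$, then
$$Eu=\big(\beta(x)-k\theta'(x)\big)c(x)\,z^{-k-1}+O(z^{-k-2}),$$
where $\beta$ is the coefficient of $z^{-1}$ in $\sum b_j(z)e^{jx}$. Taking $u=\tilde\psi$ shows that $\beta=0$. Since $\theta'\not\equiv0$, no non-zero solution of $Eu=0$ vanishes at $z=\infty$. But $\tilde\psi(x+2\pi i,z)-\tilde\psi(x,z)$ is a solution which vanishes there. So $\tilde\psi$ has the period $2\pi i$, and so do $K$, $K^{-1}$, $\tilde\psi^*$ and $\tau'/\tau$.

*Step 2: dependence on $x$.* By Lemma 4, the zeros of $\tau$ are zeros of $\theta'$, so they are finite in number modulo $2\pi i$. Hence there is a monic polynomial $p$, of degree $N$ and with $p(0)\ne0$, such that $p(e^x)$ has the same zeros as $\tau$, with the same multiplicities. Thus $W$ is sparse, with denominator $p(e^x)$.

An entire function of exponential type with period $2\pi i$ is a Laurent polynomial in $e^x$. Theorem 1 therefore gives finite sums
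$$p(e^x)K=\sum_je^{jx}c_j(\partial),\qquad K^{-1}p(e^x)=\sum_jc_j^*(\partial)e^{jx},$$
with $c_j$ and $c_j^*$ holomorphic at $\infty$.

The product of these two operators is $p(e^x)^2$. Because $c(\partial)e^{jx}=e^{jx}c(\partial+j)$, the highest exponents add in a product, and so do the lowest. The exponents $0$ and $N$ occur in both factors, whose terms of order zero equal $p(e^x)$. So only the exponents $0\le j\le N$ occur, that is,
$$\tilde\psi=\frac{\sum_{j=0}^Nc_j(z)e^{jx}}{p(e^x)},\qquad\tilde\psi^*=\frac{\sum_{j=0}^Nc^*_j(z)e^{jx}}{p(e^x)}. \tag{5.1}$$

Let $\mathcal R$ be the differential ring of rational functions of $e^x$ which are finite at $e^x=0$ and at $e^x=\infty$. Its only entire elements are the constants. By (5.1), the coefficients of $K$ and $K^{-1}$ lie in $\mathcal R$. Put $\gamma=c_N$, so that $\gamma(\infty)=1$. Letting $e^x\to\infty$ in $K^{-1}K=1$ gives $c_N^*=1/\gamma$.

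*Step 3: dependence on $z$.* Consider the conditions (4.3) for
$$\tilde\varphi=\frac{\sum_{j=0}^N\hat c_j(z)e^{jx}}{p(e^x)}.$$
After division by $e^{az}$, they form a homogeneous linear system for the $\hat c_j$, indexed by $a$ and $w$, with coefficients in $\mathbb C[z]$. By (2.2), it has the non-zero solution $(c_j)$ over the field of meromorphic germs at $\infty$. So it has a non-zero solution $(\hat c_j)$ over $\mathbb C(z)$, which we may take regular at $\infty$.

By Lemma 3, the coefficients of $K^{-1}\Phi$ are entire. They lie in $\mathcal R$, so they are constant. Hence $(\hat c_j)$ is proportional to $(c_j)$, and the ratios $c_j/c_N$ are rational. The same argument for $W^*$ shows that the ratios $c_j^*/c_N^*$ are rational.

Let $q$ and $q^*$ be monic common denominators of these two families of ratios. Then
$$P=K\gamma(\partial)^{-1}q(\partial),\qquad Q=q^*(\partial)\gamma(\partial)K^{-1}$$
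are monic differential operators with coefficients in $\mathcal R$, and $QP=q^*(\partial)q(\partial)$. We have $\psi/\gamma=q(z)^{-1}Pe^{xz}$, and $\tilde\psi/\gamma\to1$ as $e^x\to\infty$. Proposition 3 now gives (b). ∎
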